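# The two-dimensional Nernst–Planck–Euler system with measure concentrations: sharp existence, uniqueness and decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Nernst–Planck–Euler system on $\mathbb T^2$ with any number of species and arbitrary valences and diffusivities. Let $1\le p\le\infty$. We construct global solutions with vorticity bounded in $L^p$, uniformly in time, when the initial concentrations are nonnegative measures with first-order Riesz potential in $L^{2p}$. Vortex sheets of one sign are allowed for $p=1$. For $p=\infty$ we prove uniqueness and a rate for the inviscid limit. The concentrations converge exponentially to constants. For $1<p<\infty$ the hypothesis is sharp: $L^{2p}$ cannot be replaced by weak $L^{2p}$.

## 1. Introduction

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ consider

$$
\begin{aligned}
&\partial_tc_i+\nabla\cdot(uc_i)=D_i\nabla\cdot(\nabla c_i+z_ic_i\nabla\Phi),\qquad i=1,\dots,N,\\
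&-\Delta\Phi=\rho=\textstyle\sum_i z_ic_i,\\
&\partial_tu+\nabla\cdot(u\otimes u)+\nabla\pi=\nu\Delta u-\rho\nabla\Phi,\qquad \nabla\cdot u=0.
\end{aligned}\tag{1}
$$

Here $z_i\in\mathbb R$, $D_i>0$ and $\nu\in[0,1]$. The other physical constants have been removed by rescaling. The case $\nu=0$ is the Nernst–Planck–Euler (NPE) system. The vorticity $\omega=\nabla^\perp\cdot u$ satisfies

$$
\mathcal L\omega=F,\qquad \mathcal L=\partial_t+u\cdot\nabla-\nu\Delta,\qquad F=-\nabla^\perp\rho\cdot\nabla\Phi. \tag{2}
$$

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb T^2)$, $\bar f$ for the mean of $f$, and $D_*=\min_iD_i$.

### Previous results

Ignatova and Shu [IS] treat two species with $z_1=-z_2=1$ and $D_1=D_2$. For $c_i(0),u_0\in W^{1,r}$, $r\ge2$, they construct global weak solutions. For $r>2$ their bounds on $\|\nabla c_i\|_r$ and $\|\omega\|_r$ allow exponential growth. They prove uniqueness and the inviscid limit for $H^s$ data, $s>2$.

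Abdo, Lee and Wang [ALW] allow arbitrary $N,z_i,D_i$ and prove global well-posedness in $H^m$, $m\ge3$, with time-dependent bounds. Their proof includes an a priori bound on $\|\omega\|_2$ for $L^2$ concentrations. Strong solutions with restrictions on the species are also known in the plane [ZY] and in bounded domains [DLMP].

Without a fluid, and with equal diffusivities, Jüngel, Nguyen and Sun [JNS] prove existence, uniqueness, $L^2$ smoothing and exponential decay for $L\log L$ concentrations. These are the strongest related results that I know of.

### New results

The initial concentrations are finite measures $\mu_i\ge0$ with $\sum_i z_i\mu_i(\mathbb T^2)=0$, and $u_0\in L^2$ is divergence free. Put

$$
\mu=\sum_i\mu_i,\qquad R_t(x)=(t+4-2\cos x_1-2\cos x_2)^{1/2},\qquad W=R_0^{-1}*\mu .
$$

Since $R_0(x)$ is comparable to the distance $|x|$ from the origin, $W$ is the Riesz potential of $\mu$ of order one. Our hypothesis is

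$$
W\in L^{2p},\qquad \omega_0\in L^p. \tag{H$_p$}
$$

When $p=1$ we also allow $\omega_0$ to be the sum of an $L^1$ function and a finite measure of one sign. In that case $\|\omega\|_1$ means total variation.

A *weak solution* on $[0,T]$ consists of

$$
0\le c_i\in C_w([0,T];H^{-1})\cap L^2(0,T;L^2),\qquad u\in C_w([0,T];L^2),
$$

which attain the data and satisfy (1) in distributions. In particular $\nabla\Phi\in L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4_{t,x}$.

**Theorem 1 (existence and decay).** *Let $1\le p\le\infty$ and assume* (H$_p$). *For every $\nu\in[0,1]$ there is a global weak solution such that*

$$
\sup_{t\ge0}\Big(\|u(t)\|_2+\|\omega(t)\|_p+\sum_i\|R_0^{-1}*c_i(t)\|_{2p}\Big)\le C, \tag{3}
$$

$$
c_i(t)\le C\sqrt t\,R_t^{-3}*\mu\qquad(0<t\le1), \tag{4}
$$

$$
\|c_i(t)-\bar c_i\|_\infty\le C_\delta e^{-D_*t}\qquad(t\ge\delta>0). \tag{5}
$$

*If $p>1$, then also*

$$
\|\nabla c_i(t)\|_\infty\le C_\delta e^{-D_*t}\qquad(t\ge\delta>0). \tag{6}
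$$

*The constants are independent of $\nu$. For $p>1$ they depend on the data only through an upper bound for $\|W\|_{2p}+\|u_0\|_2+\|\omega_0\|_p$.*

*Every sequence $\nu_k\to0$ has a subsequence along which these solutions converge to a weak solution of NPE. For every $T$, the concentrations converge in $L^2(0,T;L^2)$ and the velocities in $C_w([0,T];L^2)$. If $p>1$, the velocities converge in $C([0,T];L^2)$.*

**Theorem 2 (uniqueness and inviscid limit).** *For given data and $\nu\in[0,1]$, there is at most one weak solution with $\omega\in L^\infty((0,T)\times\mathbb T^2)$. Under* (H$_\infty$), *for every $T$ there are $C,\vartheta>0$ such that*

$$
\sup_{t\le T}\Big(\|u^\nu-u^0\|_2^2+\sum_i\|c_i^\nu-c_i^0\|_{H^{-1}}^2\Big)+\sum_i\int_0^T\|c_i^\nu-c_i^0\|_2^2\,dt\le C\nu^\vartheta .
$$

**Theorem 3 (sharpness).** *Let $1<p<\infty$, $\nu=0$, $N=2$, $z_1=-z_2=1$ and $D_1=D_2=1$. There are data with $u_0=0$, $W\in L^{2p,\infty}$ and $\mu_i\in L^{2p/(p+1),\infty}$ for which no weak solution has $\omega\in L^\infty(0,T;L^p)$, for any $T>0$.*

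For $p<\infty$, the condition $W\in L^{2p}$ means $\mu_i\in W^{-1,2p}$. The following table gives examples.

| Initial vorticity | Admissible initial concentrations include |
|---|---|
| $L^1$ plus a measure of one sign | nonnegative measures in $H^{-1}$, hence $L\log L$ |
| $L^p$, $1<p<\infty$ | $L^{2p/(p+1)}$; bounded densities on Lipschitz curves |
| $L^\infty$ | $L^{2,1}$, hence $L^q$ for $q>2$; measures with $\mu(B(x,r))\le Cr^s$, $s>1$ |

Thus the weak existence theorem of [IS] extends to all species, to $1\le p<2$ and vortex sheets, and to concentrations with two fewer derivatives. The vorticity bound becomes uniform in time. Uniqueness holds for bounded vorticity, where [IS, ALW] require $H^s$ data with $s>2$.

Theorem 3 with large $p$ shows that $W\in L^\infty$ in (H$_\infty$) cannot be weakened to $W\in L^r$ for any finite $r$. The rate $D_*$ cannot be improved in general: with the parameters of Theorem 3, take $u=0$ and $c_1=c_2=1+e^{-t}\cos x_1$. We do not claim uniqueness for $p<\infty$; see [Cho, HQSZ] for recent nonuniqueness results for the Euler equations alone.

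### Method

Set

$$
V(t)=R_t^{-1}*\mu,\qquad P(t)=R_t^{-3}*\mu .
$$

For $p>1$ and small times we prove the pointwise bounds $|\nabla\Phi|\le CV$ and $|\nabla c_i|\le CP$. They give

$$
|F|\le CVP=-C\,\partial_t(V^2).
$$

The vorticity production is therefore dominated by an exact time derivative, and $V^2$ can be used as a barrier in (2). Its initial value is $W^2$, which explains the exponent $2p$.

The linear estimate below uses the Nash iteration with Davies weights, as in Fabes–Stroock [FS]; compare Osada [Os] for critical divergence-free drifts. We also use ideas of Alikakos [Al], Delort [De], Yudovich [Yu] and Chemin [Che]. Weighting the species by $1/D_i$ is a known device; compare [CIL].

## 2. Potentials and a linear estimate

### The potentials

The function $R_t(x)$ is the Euclidean distance between $(e^{ix_1},e^{ix_2},\sqrt t)$ and $(1,1,0)$. Hence

$$
|R_t(x)-R_t(y)|\le R_0(x-y)\le|x-y|.
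$$

Also $R_t\ge\sqrt t$ and $|\Delta R_t^2|\le4$. Differentiation and the Cauchy–Schwarz inequality give

$$
\begin{gathered}
\partial_tV=-\tfrac12P,\qquad tP\le V\le W,\qquad |\nabla V|\le\sqrt{VP},\qquad \Delta V\ge-2P,\\
|\nabla P|\le3t^{-1/2}P,\qquad |\partial_tP|\le\tfrac32t^{-1}P .
\end{gathered}\tag{7}
$$

We also have $\|\sqrt tR_t^{-3}\|_1\le C$ and

$$
R_0^{-1}*(\sqrt tR_t^{-3})\le CR_t^{-1}. \tag{8}
$$

To prove (8), split $\int R_0(x-y)^{-1}\sqrt tR_t(y)^{-3}dy$ in two. The region $R_0(x-y)\ge R_t(x)/2$ contributes at most $C/R_t(x)$. On its complement $R_t(y)\ge R_t(x)/2$, so that part contributes at most $C\sqrt tR_t(x)^{-2}\le C/R_t(x)$.

If $|x-y|\le\sqrt t$, then $R_0(y-\cdot)\le2R_t(x-\cdot)$, and so $V(t,x)\le2W(y)$. Averaging in $y$ gives, for $0<t\le1$,

$$
\|V(t)\|_\infty\le Ct^{-1/(2p)}\|W\|_{2p},\qquad \sqrt t\,\|V(t)\|_\infty\le C\sup_x\|W\|_{L^2(B(x,\sqrt t))}. \tag{9}
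$$

Moreover,

$$
\int_0^t\!\!\int VP=\|W\|_2^2-\|V(t)\|_2^2\le2\|W\|_2\|W-V(t)\|_2 .
$$

So if $W\in L^2$, there is a nondecreasing function $\eta$ with $\eta(0+)=0$ and

$$
t\|V(t)\|_\infty^2+\int_0^t\!\!\int VP\le\eta(t)\qquad(0<t\le1). \tag{10}
$$

The upper bounds just used do not increase when $\mu$ is convolved with a probability density. The same $\eta$ therefore works for all mollifications of $\mu$.

For $p>1$, (9) and $\|P(t)\|_1\le Ct^{-1/2}\|W\|_1$ show that we may take $\eta(t)=C\|W\|_{2p}^2\,t^{(1-1/p)/2}$.

### The linear estimate

We use the Ladyzhenskaya and Nash inequalities in the form

$$
\|v\|_4^2\le C\|v\|_2\|v\|_{H^1},\qquad \Lambda\|v\|_2^2\le D\|\nabla v\|_2^2+C_D\Lambda^2\|v\|_1^2\quad(\Lambda\ge1,\ D>0). \tag{11}
$$

**Lemma 4.** *Let $D>0$ and $0<\tau\le1$. Let $u,b$ be smooth on $[0,\tau]\times\mathbb T^2$, with $\nabla\cdot u=0$ and $\|u(t)\|_2+\sqrt t\,\|b(t)\|_\infty\le B$. Let $f>0$ be a smooth solution of*

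$$
\partial_tf+u\cdot\nabla f=\nabla\cdot(D\nabla f+bf). \tag{12}
$$

*There is $K=K(D,B)$ with the following properties.*

(a) *Let $\phi$ be smooth for $t>0$, with $|\nabla\phi|\le3t^{-1/2}$ and $\partial_t\phi\le1/t$. Then $w=e^\phi f$ satisfies, for $q\ge2$,*

$$
\frac d{dt}\|w\|_q^q+D\|\nabla w^{q/2}\|_2^2\le\frac{Kq^2}t\|w\|_q^q .
$$

(b) *We have $f(\tau)\le K\sqrt\tau\,R_\tau^{-3}*f(0)$.*

*Proof.* (a) Put $y_q=\int w^q$ and $v=w^{q/2}$. Integration by parts gives

$$
y_q'=q\int(\partial_t\phi+u\cdot\nabla\phi)w^q-q\int\big((q-1)w^{q-2}\nabla w+w^{q-1}\nabla\phi\big)\cdot\big(D\nabla w+(b-D\nabla\phi)w\big).
$$

Hence

$$
y_q'+2D\|\nabla v\|_2^2\le Kq\,t^{-1/2}\big(\|v\|_2\|\nabla v\|_2+\|v\|_4^2\big)+Kq\,t^{-1}\|v\|_2^2 .
$$

Now apply the first inequality in (11) and Young's inequality.

(b) Fix $x_0$ and take the time-independent weight $e^{\phi}=R_\tau(\cdot-x_0)^{-3}$. It satisfies $|\nabla\phi|\le3\tau^{-1/2}$ and $\Delta e^\phi\le C\tau^{-1}e^\phi$. Define

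$$
M_q(t)=\sup_{0<s\le t}s^{1-1/q}\|w(s)\|_q .
$$

Combine (a) with the second inequality in (11), taking $\Lambda=(Kq^2+q)/t$. This gives

$$
y_q'+\frac qt\,y_q\le\frac{Kq^4}{t^2}\,y_{q/2}^2\le Kq^4t^{-q}M_{q/2}(t)^q .
$$

Multiplying by $t^q$ and integrating yields $M_q\le(Kq^4)^{1/q}M_{q/2}$. Iterating over $q=2,4,8,\dots$, we obtain

$$
M_2(t)+M_\infty(t)\le KM_1(t).
$$

On the other hand,

$$
\begin{aligned}
\frac d{dt}\|w\|_1&=\int f\big(D\Delta e^\phi+(u-b)\cdot\nabla e^\phi\big)\\
&\le K(t\tau)^{-1/2}\|w\|_1+K\tau^{-1/2}\|w\|_2\le K(t\tau)^{-1/2}M_1(t).
\end{aligned}
$$

Since $\int_0^\tau(t\tau)^{-1/2}dt=2$, Gronwall's lemma gives $M_1(\tau)\le K\|w(0)\|_1$. Therefore

$$
\tau^{-1/2}f(\tau,x_0)=\tau w(\tau,x_0)\le K\,(R_\tau^{-3}*f(0))(x_0).\qquad\square
$$

By the comparison principle, (b) also holds for signed solutions, with $|f|$ on both sides.

## 3. Estimates for short times

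In Sections 3 and 4 the data are smooth and $c_i(0)>0$. The standard energy method gives a local smooth solution with $c_i>0$; see [ALW, §3] and [MB]. The viscous term has a favorable sign in that argument. All estimates are made on the maximal interval of existence, and none depends on its length.

Fix a function $\eta$ as in (10) and a number $A\ge1$ with

$$
\|u_0\|_2+\|\nabla\Phi(0)\|_2+\|\omega_0\|_p+\|W\|_{2p}\le A .
$$

Constants may depend only on $N,z_i,D_i,p,A,\eta$. The gradient of the Green function is bounded by $CR_0^{-1}$, so $|\nabla\Phi(0)|\le CW$. Also $\mu(\mathbb T^2)\le CA$.

We write $b_i=D_iz_i\nabla\Phi$, so that $c_i$ solves (12) with $D=D_i$ and $b=b_i$. The solution operator of $\mathcal L$ preserves positivity and is a contraction on every $L^q$.

**Proposition 5.** *There is $T_0\in(0,1]$ such that, for $0<t\le T_0$,*

$$
\|u\|_2\le2A,\qquad \sqrt t\,\|\nabla\Phi\|_\infty\le1, \tag{13}
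$$

$$
c_i\le C\sqrt t\,P,\qquad R_0^{-1}*c_i+|\nabla\Phi|\le CV, \tag{14}
$$

$$
\int_0^{t}s\|\nabla c_i\|_2^2\,ds\le C,\qquad \int_0^t\|F\|_1\,ds\le C\eta(t)^{1/2}. \tag{15}
$$

*Proof.* The inequalities (13) hold near $t=0$. As long as they hold and $t\le1$, Lemma 4(b) and (8) give (14).

Test the momentum equation with $u$ and the $i$-th concentration equation with $z_i\Phi$. The terms $\int\rho\,u\cdot\nabla\Phi$ cancel, leaving

$$
\frac12\frac d{dt}\big(\|u\|_2^2+\|\nabla\Phi\|_2^2\big)+\nu\|\nabla u\|_2^2+\sum_iD_iz_i^2\int c_i|\nabla\Phi|^2=-\sum_iD_iz_i\int\rho c_i .
$$

By (14) and (7), $c_i^2\le CtP^2\le CVP$. So (10) gives

$$
\|u(t)\|_2^2\le A^2+C\eta(t),\qquad t\|\nabla\Phi(t)\|_\infty^2\le C\eta(t).
$$

Choose $T_0$ with $C\eta(T_0)\le\frac12$. By continuity, (13) and (14) persist up to $T_0$.

Next take $\phi=\frac12\log(V/P)$. By (7), $|\nabla\phi|\le2t^{-1/2}$ and $\partial_t\phi\le1/t$. The function $w=e^\phi c_i$ satisfies $w^2\le CtVP\le CW^2$. Integrating Lemma 4(a) with $q=2$ gives

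$$
\int_0^{T_0}\|\nabla w\|_2^2\,dt\le C\|W\|_2^2+C\int_0^{T_0}\!\!\int VP\le C .
$$

Since $e^\phi|\nabla c_i|\le|\nabla w|+2t^{-1/2}w$, it follows that

$$
\int_0^{T_0}\!\!\int\frac VP\,|\nabla c_i|^2\le C .
$$

The first bound in (15) follows from $V/P\ge t$. The second follows from

$$
|F|\le C\sum_i\sqrt{V/P}\,|\nabla c_i|\cdot\sqrt{VP},
$$

the Cauchy–Schwarz inequality and (10). $\square$

For $p=1$, this bounds $\|\omega\|_1$ on $[0,T_0]$, and we set $T_1=T_0$.

For $p>1$ put $\kappa=\frac12-\frac1{2p}>0$. The identity $u=e^{\sigma\Delta}u-\int_0^\sigma e^{s\Delta}\nabla^\perp\omega\,ds$ gives

$$
\|u\|_{2p}\le C\sigma^{-\kappa}\|u\|_2+C\sigma^\kappa\|\omega\|_p\qquad(0<\sigma\le1).
$$

Optimizing in $\sigma$,

$$
\|u\|_{2p}^2\le C\|u\|_2(\|u\|_2+\|\omega\|_p)\qquad(1<p\le\infty). \tag{16}
$$

We also need Duhamel's formula, for $0<h\le t$:

$$
\nabla c_i(t)=\nabla e^{hD_i\Delta}c_i(t-h)+\int_{t-h}^t\nabla e^{(t-s)D_i\Delta}\big[(b_i-u)\cdot\nabla c_i-D_iz_i\rho c_i\big](s)\,ds. \tag{17}
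$$

**Proposition 6.** *Let $p>1$. There is $T_1\in(0,T_0]$ such that $|\nabla c_i|\le CP$ and $\|\omega\|_p\le C$ on $(0,T_1]$.*

*Proof.* Suppose that

$$
t^\kappa\|u(t)\|_{2p}\le1\qquad\text{on }[0,T'],\quad T'\le T_0. \tag{18}
$$

This holds for small $T'$. The constants below do not depend on $T'$.

*Step 1: the gradient.* Let $G=\sup|\nabla c_i|/P$, the supremum being over $(0,T']\times\mathbb T^2$. It is finite because $c_i$ is smooth and $P$ is bounded below. For $t/2\le s\le t$, the Lipschitz bound on $R_t$ gives

$$
P(s,y)\le C\big(1+|x-y|/\sqrt t\big)^3P(t,x).
$$

The kernel $H_\sigma$ of $e^{\sigma D_i\Delta}$ satisfies

$$
\big\|(1+|y|/\sqrt\sigma)^3\nabla H_\sigma\big\|_{r'}\le C\sigma^{-1/2-1/r}\qquad(0<\sigma\le1,\ 1\le r\le\infty).
$$

By (14), $\|\rho(s)\|_\infty\le C/s$, and hence $|\rho c_i|\le Cs^{-1/2}P$.

Use (17) with $h=\varepsilon t$, where $\varepsilon\le\frac12$. Apply Hölder's inequality with $r=2p$ to the term containing $u$, and with $r=\infty$ to the others. By (13), (14) and (18),

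$$
\frac{|\nabla c_i(t,x)|}{P(t,x)}\le C\varepsilon^{-1/2}+C\int_0^{\varepsilon t}\Big(G\,t^{-\kappa}\sigma^{\kappa-1}+(G+1)\,t^{-1/2}\sigma^{-1/2}\Big)d\sigma .
$$

Thus $G\le C\varepsilon^{-1/2}+C\varepsilon^\kappa G$. A small fixed $\varepsilon$ gives $G\le C$. In particular $|F|\le CVP$.

*Step 2: the barrier.* Put $\tilde V(t)=V(6t)$, $\tilde P(t)=P(6t)$ and $Z=\tilde V^2$. By (7) and $\nu\le1$,

$$
\mathcal LZ\le-6\tilde V\tilde P+2|u|\tilde V(\tilde V\tilde P)^{1/2}+4\tilde V\tilde P\le-\tilde V\tilde P+|u|^2Z .
$$

Since $\tilde V\tilde P\ge VP/36$, there is a constant $C_1$ such that

$$
\mathcal L(\pm\omega+C_1Z)\le C_1|u|^2Z .
$$

For smooth data, $Z$ is continuous up to $t=0$. By the maximum principle $|\omega|\le\zeta$, where

$$
\mathcal L\zeta=C_1|u|^2Z,\qquad \zeta(0)=|\omega_0|+C_1W^2 .
$$

Using (9), (13) and (16), we find

$$
\begin{aligned}
\|\omega(t)\|_p&\le\|\omega_0\|_p+C_1\|W\|_{2p}^2+C_1\int_0^t\|u\|_{2p}^2\|Z\|_\infty\,ds\\
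&\le C+C\int_0^ts^{-1/p}\big(1+\|\omega(s)\|_p\big)\,ds .
\end{aligned}
$$

As $p>1$, Gronwall's lemma gives $\|\omega\|_p\le C$ on $[0,T']$. Then (16) gives $\|u\|_{2p}\le C_2$.

Choose $T_1\le T_0$ with $C_2T_1^\kappa\le\frac12$. By continuity, (18) persists up to $T_1$. $\square$

## 4. Estimates for all times

**Proposition 7.** *The smooth solution is global. It satisfies* (3)–(5), *and also* (6) *if $p>1$. For every $\delta>0$,*

$$
\int_\delta^\infty\big(\|\nabla c_i\|_2^2+\|F\|_2\big)\,dt\le C_\delta . \tag{19}
$$

*Proof.* Section 3 covers $t\le T_1$. Put $t_0=T_1/4$ and $g_i=c_i-\bar c_i$, so that $\rho=\sum z_ig_i$. By (14), $\|c_i(t_0)\|_\infty\le C$.

*Step 1: entropy.* The functional $\mathcal H=\sum_iD_i^{-1}\int c_i\log(c_i/\bar c_i)\ge0$ satisfies

$$
\mathcal H'+\sum_i\int\frac{|\nabla c_i|^2}{c_i}+\|\rho\|_2^2=0 .
$$

The sharp logarithmic Sobolev inequality on the circle [BGL, §5.7] gives, after tensorization,

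$$
\int_{\mathbb T^2}c\log(c/\bar c)\le\frac12\int_{\mathbb T^2}\frac{|\nabla c|^2}{c}.
$$

Hence $\mathcal H'\le-2D_*\mathcal H$. With Pinsker's inequality we obtain

$$
\|g_i(t)\|_1\le Ce^{-D_*t}\quad(t\ge t_0),\qquad \int_{t_0}^\infty\|\rho\|_2^2\,dt\le C. \tag{20}
$$

*Step 2: boundedness.* Let $y_q=\int c_i^q$ and $v=c_i^{q/2}$, with $q\ge2$. Then

$$
y_q'+2D_i\|\nabla v\|_2^2\le-(q-1)D_iz_i\int\rho v^2 .
$$

By (11), this implies

$$
y_q'+D_i\|\nabla v\|_2^2\le Cq^2(1+\|\rho\|_2^2)\,y_q .
$$

For $q=2$, Nash's inequality and conservation of mass give $y_2'+y_2\le C\|\rho\|_2^2\,y_2+C$. By (20), $y_2\le C$ on $[t_0,\infty)$. This holds for every species, so $\|\rho\|_2\le C$ there.

For general $q$, Nash's inequality now gives $y_q'+y_q\le Cq^4y_{q/2}^2$. Therefore

$$
\sup_{t\ge t_0}\|c_i\|_q\le\max\Big\{\|c_i(t_0)\|_q,\ (Cq^4)^{1/q}\sup_{t\ge t_0}\|c_i\|_{q/2}\Big\}.
$$

Iteration yields $\|c_i\|_\infty+\|\nabla\Phi\|_\infty\le C$ on $[t_0,\infty)$. Consequently

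$$
\frac d{dt}\|u\|_2\le\|\rho\nabla\Phi\|_2\le C\|\rho\|_1^{1/2},
$$

and (20) gives $\sup_t\|u\|_2\le C$.

Lemma 4 now applies on $[0,1]$ and gives (4). Together with (8) and the bound on $\|c_i\|_\infty$, this controls the last term in (3).

*Step 3: decay in $L^\infty$.* The function $g_i$ solves (12) with the additional source $-D_iz_i\bar c_i\rho$. Apply Lemma 4(b) starting at a time $s\ge t_0$. For $0<t-s\le1$, it shows that the solution operator of (12) has norm at most $C(t-s)^{-1/2}$, both from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$.

Duhamel's formula on $[t-t_0,t]$ and (20) give $\|g_i(t)\|_2\le Ce^{-D_*t}$ for $t\ge2t_0$. A second application gives $\|g_i(t)\|_\infty\le Ce^{-D_*t}$ for $t\ge3t_0$. This proves (5).

*Step 4: gradients and vorticity.* The energy inequality

$$
\frac d{dt}\|g_i\|_2^2+D_i\|\nabla c_i\|_2^2\le C\|c_i\nabla\Phi\|_2^2
$$

gives $\int_{T_1}^\infty\|\nabla c_i\|_2^2\,dt\le C$. Since $\|\nabla\Phi\|_\infty$ decays exponentially, this and (15) prove (19). By (2) and Section 3,

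$$
\sup_t\|\omega\|_{p_0}\le C,\qquad p_0=\min(p,2).
$$

Now let $p>1$. By (16), $\|u\|_{2p_0}\le C$. For $t\ge T_1$ and $h\le t_0$, formula (17) gives

$$
\|\nabla c_i(t)\|_\infty\le Ch^{-1/2}e^{-D_*t}+Ch^{\frac12-\frac1{2p_0}}\sup_{[t-h,t]}\|\nabla c_i\|_\infty .
$$

Multiply by $e^{D_*t}$, take the supremum over $[T_1,T]$, and fix $h$ small. Proposition 6 controls the interval $[T_1-h,T_1]$, so we obtain (6). Hence $\int_{T_1}^\infty\|F\|_\infty\,dt\le C$, which completes (3).

*Step 5: continuation.* For $m\ge3$, the usual product and commutator estimates show that $E_m=\|u\|_{H^m}^2+\sum\|c_i\|_{H^m}^2$ satisfies

$$
E_m'\le C_m\Big(1+\|\nabla u\|_\infty+\sum_i\|c_i\|_{W^{1,\infty}}^2\Big)E_m .
$$

Also $\|\nabla u\|_\infty\le C(1+\|\omega\|_\infty)\log(e+E_m)$; see [MB]. Smooth data satisfy (H$_\infty$). The estimates above with $p=\infty$ therefore prevent $E_m$ from blowing up in finite time. $\square$

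**Remark.** For the data of [IS], namely $c_i(0),u_0\in W^{1,r}$ with $r\ge2$, estimate (4) bounds $\|c_i\|_{2r}$ on $[0,1]$, and $\|u-b_i\|_4\le C$. Then (17) with $h=t$ gives

$$
\|\nabla c_i(t)\|_r\le C+C\int_0^t(t-s)^{-3/4}\|\nabla c_i(s)\|_r\,ds\qquad(t\le1).
$$

Together with (6), this yields $\|\nabla c_i(t)\|_r\le Ce^{-D_*t}$ for all $t\ge0$, in place of the bound $Ce^{Ct}$ in [IS].

## 5. Proof of Theorem 1

Discard the species of zero mass. Let $\nu_n\to\nu$ in $[0,1]$. Let $(c^n,u^n)$ be the smooth solution with viscosity $\nu_n$ and data $e^{\Delta/n}\mu_i$, $e^{\Delta/n}u_0$. By Section 2, the same $A$ and $\eta$ work for all $n$.

**Concentrations.** The $c_i^n$ are bounded in $L^\infty(0,T;H^{-1})$, in $L^2(0,T;L^2)$, and in $L^2(\delta,T;H^1)$ for each $\delta>0$. Their time derivatives are bounded in $L^2(0,T;H^{-3})$. For $\delta\le T_0$ we also have

$$
\int_0^\delta\|c_i^n\|_2^2\,dt\le C\eta(\delta).
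$$

By the Aubin–Lions lemma and the Arzelà–Ascoli theorem, a subsequence converges in $L^2(0,T;L^2)$ and in $C_w([0,T];H^{-1})$, for every $T$. Hence $\nabla\Phi^n$ converges in $L^2(0,T;H^1)$.

**Velocities.** Modulo gradients, $-\rho\nabla\Phi=\nabla\cdot(\nabla\Phi\otimes\nabla\Phi)$. So $\partial_tu^n$ is bounded in $L^\infty(0,T;H^{-3})$, and a subsequence of $u^n$ converges in $C_w([0,T];L^2)$. All the estimates pass to the limit. So do all terms of (1), except possibly $u^n\otimes u^n$.

If $p>1$, then $u^n$ is bounded in $L^\infty_tW^{1,\min(p,2)}_x$. This space embeds compactly in $L^2$ in the spatial variable. Hence $u^n\to u$ in $C([0,T];L^2)$, which handles the remaining term.

**The case $p=1$.** We use Delort's theorem [De] in the following form; see also [Sc].

> Let $v^n\rightharpoonup v$ in $L^2(\mathbb T^2)$ be smooth divergence-free fields whose curls are bounded in $L^1$. Suppose that $\sup_{n,x}\int_{B(x,r)}|\operatorname{curl}v^n|\to0$ as $r\to0$. Then $\int v^n\otimes v^n:\nabla\varphi\to\int v\otimes v:\nabla\varphi$ for every smooth divergence-free $\varphi$.

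Assume that the measure part of $\omega_0$ is nonnegative; the other sign is symmetric. Given $\varepsilon>0$, write $\omega_0=\xi_1+\xi_2+\xi_3$ with $\xi_1\ge0$, $\|\xi_2\|_1\le\varepsilon$ and $\xi_3\in L^2$. By (15), there is $\delta>0$ with $\int_0^\delta\|F^n\|_1\,dt\le\varepsilon$ for all $n$.

Decompose $\omega^n=\omega_1^n+\omega_2^n+\omega_3^n$ by solving the linear equation (2) with data $e^{\Delta/n}\xi_j$ and respective sources $0$, $F^n1_{t<\delta}$ and $F^n1_{t\ge\delta}$. Using (19), we have at all times

$$
\omega_1^n\ge0,\qquad \|\omega_2^n\|_1\le2\varepsilon,\qquad \|\omega_3^n\|_2\le C_\varepsilon .
$$

In particular $|\omega^n|\le\omega^n+2|\omega_2^n|+2|\omega_3^n|$.

Let $0\le\chi\le1$ be the logarithmic cutoff that equals $1$ on $B(x,r)$ and vanishes outside $B(x,\sqrt r)$. It satisfies $\|\nabla\chi\|_2\le C|\log r|^{-1/2}$. Since $|\int\chi\omega^n|\le\|\nabla\chi\|_2\|u^n\|_2$, we get

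$$
\int_{B(x,r)}|\omega^n(t)|\le C|\log r|^{-1/2}+4\varepsilon+C_\varepsilon\sqrt r .
$$

Delort's theorem therefore applies at each time. Dominated convergence in $t$ then gives the momentum equation. If $\omega_0\in L^1$, we may take $\xi_1=0$. In that case $\omega^n(t)$ is uniformly integrable, so $\omega(t)\in L^1$.

**Conclusion.** Taking $\nu_n\equiv\nu$ proves existence.

Now let $\nu_k\to0$. Choose $n_k\ge k$ so that the smooth solution with parameters $(n_k,\nu_k)$ is within $1/k$ of the weak solution constructed for $\nu_k$. Measure this distance in $L^2(0,k;L^2)\times C([0,k];H^{-1})$, with $L^2$ in place of $H^{-1}$ if $p>1$. The compactness argument above applies to these smooth solutions and proves the last assertion. $\square$

## 6. Proof of Theorem 2

Let $(c,u)$ and $(c',u')$ be weak solutions with the same data, bounded vorticities, and viscosities $\nu$ and $\nu'$. Both velocities are bounded. By the Calderón–Zygmund inequality, their gradients have $L^q$ norm at most $Cq$ for $q\ge2$. Put

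$$
v=u'-u,\qquad d_i=c_i'-c_i,\qquad \psi_i=(-\Delta)^{-1}d_i,\qquad \Psi=\sum_iz_i\psi_i .
$$

Omitting the index denotes the vector of all species. Set $Y=\|v\|_2^2+\|\nabla\psi\|_2^2$. We have the energy identities

$$
\frac12\frac d{dt}\|\nabla\psi_i\|_2^2+D_i\|d_i\|_2^2=\int\big[d_i(u-D_iz_i\nabla\Phi)+c_i'(v-D_iz_i\nabla\Psi)\big]\cdot\nabla\psi_i ,
$$

$$
\frac12\frac d{dt}\|v\|_2^2+\nu'\|\nabla v\|_2^2=-\int\big[v\cdot\nabla u+\rho'\nabla\Psi+(\rho'-\rho)\nabla\Phi\big]\cdot v+(\nu-\nu')\int\nabla u:\nabla v .
$$

They are justified by mollification, because the brackets lie in $L^{4/3}_{t,x}$ while $\nabla\psi$ and $v$ lie in $L^4_{t,x}\cap L^2_tH^1_x$.

Let $q\ge4$. We use the bounds

$$
\|\nabla\psi\|_4^2\le CY^{1/2}\|d\|_2,\qquad \|v\|_{2q/(q-2)}\le CY^{1/2-1/q},
$$

and the Sobolev inequality $\|\nabla\Delta^{-1}f\|_q\le C\sqrt q\,\|f\|_2$. For any $\epsilon>0$ they give

$$
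\begin{aligned}
\int|\nabla u||v|^2&\le Cq\,Y^{1-2/q},\\
\int\big(|c'||\nabla\psi|+|d||\nabla\Phi|\big)|v|&\le\epsilon\|d\|_2^2+C_\epsilon\, q\big(\|c\|_2^2+\|c'\|_2^2\big)Y^{1-2/q},\\
\int|d|\big(|u|+|\nabla\Phi|\big)|\nabla\psi|&\le\epsilon\|d\|_2^2+C_\epsilon\big(1+\|\nabla\Phi\|_4^4\big)Y,\\
\int|c'||\nabla\psi|^2&\le\epsilon\|d\|_2^2+C_\epsilon\|c'\|_2^2\,Y .
\end{aligned}
$$

Now $Y$ is bounded and $\|\nabla\Phi\|_4^4\le C\|c\|_2^2$. Therefore

$$
\frac{dY}{dt}+D_*\|d\|_2^2\le C|\nu-\nu'|+q\,a(t)\,Y^{1-2/q}, \tag{21}
$$

where $a=C(1+\|c\|_2^2+\|c'\|_2^2)\in L^1(0,T)$ is independent of $q$.

Split $[0,T]$ into finitely many intervals on each of which $\int a\le\frac1{10}$. Let $[t_1,t_2]$ be one of them, and suppose that $Y(t_1)+CT|\nu-\nu'|\le\varepsilon$ with $0<\varepsilon\le e^{-2}$. On this interval,

$$
Y\le\tilde Y:=\varepsilon+\int_{t_1}^tq\,a\,Y^{1-2/q}\,ds,\qquad \frac d{dt}\tilde Y^{2/q}\le2a .
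$$

Taking $q=2\log(1/\varepsilon)$ gives

$$
Y\le\big(e^{-1}+\tfrac15\big)^{\log(1/\varepsilon)}\le\varepsilon^{1/2}\qquad\text{on }[t_1,t_2].
$$

If $\nu=\nu'$, let $\varepsilon\to0$ on successive intervals to get $Y\equiv0$.

In general, iteration bounds $\sup Y$ by a constant times a positive power of $|\nu-\nu'|$. Then (21) with $q=4$ gives a bound of the same kind for $\int_0^T\|d\|_2^2\,dt$. Under (H$_\infty$), Theorem 1 makes the constants and the number of intervals independent of the viscosities. $\square$

## 7. Proof of Theorem 3

Put $\gamma=1-1/p\in(0,1)$ and use polar coordinates $(r,\theta)$. Let $\chi\ge0$ be a smooth cutoff supported in $B(0,1)$ and equal to $1$ near $0$. For an integer $m\ge1$, chosen in Step 3, take

$$
\mu_1=\chi\,r^{\gamma-2}(1+\cos m\theta),\qquad \mu_2=\bar\mu_1,\qquad u_0=0 .
$$

Then $\mu_i\in L^{2p/(p+1),\infty}$. Also $W\le C|x|^{-1/p}$, so $W\in L^{2p,\infty}$.

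Suppose that a weak solution satisfies $\|\omega(t)\|_p\le L$ for almost every $t\in[0,T]$. By weak continuity this holds for every $t$. By the Sobolev embedding, $u\in L^\infty(0,T;L^s)$ for some $s>2p$. We rescale at the origin and derive a contradiction.

**Step 1: the ions follow the heat equation to leading order.** Splitting $\mu_1$ at $r=\sqrt t$ shows that $\|e^{t\Delta}\mu_i\|_2^2\le Ct^{\gamma-1}$ for $t\le1$. Put $d_i=c_i-e^{t\Delta}\mu_i$, $\psi_i=(-\Delta)^{-1}d_i$, and

$$
X(\tau)^2=\sup_{t\le\tau}\|\nabla\psi\|_2^2+\int_0^\tau\|d\|_2^2\,dt<\infty .
$$

By interpolation, $X(\tau)$ controls $\nabla\psi$ on $(0,\tau)$ in both $L^4_{t,x}$ and $L^{2p}_tL^{2p'}_x$. As in Section 6, mollification gives

$$
\frac12\frac d{dt}\|\nabla\psi_i\|_2^2+\|d_i\|_2^2=\int c_i(u-z_i\nabla\Phi)\cdot\nabla\psi_i .
$$

With all norms taken over $(0,\tau)$, Hölder's inequality yields

$$
X\le C\|c\|_{L^2_{t,x}}\Big(\|u\|_{L^{2p'}_tL^{2p}_x}+\|\nabla\Phi\|_{L^4_{t,x}}\Big)\le o(1)\,\big(X+\tau^{\gamma/2}\big)\qquad(\tau\to0).
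$$

Hence

$$
\sup_{t\le\tau}\|\nabla\Phi(t)-e^{t\Delta}\nabla\Phi(0)\|_2=o(\tau^{\gamma/2}). \tag{22}
$$

**Step 2: rescaling.** On $\mathbb R^2$ define

$$
\Phi_*=-\frac{r^\gamma}{\gamma^2}+\frac{r^\gamma\cos m\theta}{m^2-\gamma^2},\qquad \Theta=e^{t\Delta}\Phi_*=\alpha(t,r)+\beta(t,r)\cos m\theta .
$$

Then $-\Delta\Phi_*=r^{\gamma-2}(1+\cos m\theta)$, so $\Phi(0)-\Phi_*$ is smooth near the origin. Regard $\Phi(0)$ as a periodic function on $\mathbb R^2$. The field $\nabla(\Phi(0)-\Phi_*)$ is uniformly locally integrable and bounded near the origin. Its heat extension is therefore bounded near $(t,x)=(0,0)$.

Define

$$
(E^\lambda,u^\lambda,\omega^\lambda)(t,x)=\big(\lambda^{1/p}\nabla\Phi,\ \lambda^{1/p}u,\ \lambda^{2/p}\omega\big)(\lambda^2t,\lambda x).
$$

Fix $S>0$ and let $\lambda\to0$. After rescaling, the error in (22) has local $L^2$ norm $\lambda^{1/p-1}o(\lambda^\gamma)=o(1)$. Since $\nabla\Phi_*$ is homogeneous of degree $-1/p$, it follows that

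$$
E^\lambda\to\nabla\Theta\quad\text{in }L^\infty(0,S;L^2_{\rm loc}).
$$

Also $u^\lambda\to0$ in this space, because $1/p-2/s>0$. Finally,

$$
\omega^\lambda(S)=\int_0^S\operatorname{curl}\nabla\cdot(E^\lambda\otimes E^\lambda-u^\lambda\otimes u^\lambda)\,dt,\qquad \|\omega^\lambda(S)\|_{L^p(B(0,1/\lambda))}\le L .
$$

Away from the origin, $\Theta$ is smooth up to $t=0$, and $\operatorname{curl}\nabla\cdot(\nabla\Theta\otimes\nabla\Theta)=\nabla^\perp\Theta_t\cdot\nabla\Theta$. Passing to the limit gives

$$
\Big\|\int_0^S\nabla^\perp\Theta_t\cdot\nabla\Theta\,dt\Big\|_{L^p(\mathbb R^2\setminus\{0\})}\le L\qquad\text{for every }S>0 .
$$

The $\sin m\theta$ Fourier coefficient of this function is $m\,k_S(r)$, where

$$
k_S(r)=\frac1r\int_0^S(\alpha_r\beta_t-\alpha_{rt}\beta)\,dt .
$$

Using also $\Theta(\lambda^2t,\lambda x)=\lambda^\gamma\Theta(t,x)$, we conclude that

$$
\sup_S\int_0^\infty|k_S(r)|^p\,r\,dr<\infty,\qquad k_S(r)=r^{-2/p}\,k_{S/r^2}(1). \tag{23}
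$$

**Step 3: the coefficient does not vanish.** The radial part $\alpha$ is independent of $m$. It has the form $t^{\gamma/2}a(r^2/t)$ with $a$ smooth on $[0,\infty)$, and it is smooth up to $t=0$ near $r=1$. Hence

$$
|\alpha_r(t,1)|\le C(1+t)^{\gamma/2-1},\qquad |\alpha_{rt}(t,1)|\le C(1+t)^{\gamma/2-2},\qquad \alpha_r(0,1)=-1/\gamma .
$$

Let $B_m(t)=(m^2-\gamma^2)\beta(t,1)$. This is the value of $e^{t\Delta}(r^\gamma\cos m\theta)$ at the point $(1,0)$. Thus $B_m(0)=1$, and $|B_m(t)|\le C(1+t)^{\gamma/2}$ uniformly in $m$. By the Riemann–Lebesgue lemma, $B_m(t)\to0$ as $m\to\infty$ for each $t>0$.

Since $\gamma<1$, integration by parts shows that $k=\lim_{S\to\infty}k_S(1)$ exists and that

$$
(m^2-\gamma^2)\,k=\frac1\gamma-2\int_0^\infty\alpha_{rt}(t,1)B_m(t)\,dt .
$$

By dominated convergence, the right side tends to $1/\gamma$ as $m\to\infty$. Fix $m$, depending only on $p$, so that $k\ne0$.

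By (23), $k_S(r)\to k\,r^{-2/p}$ for every $r>0$. Fatou's lemma then gives $|k|^p\int_0^\infty r^{-1}dr<\infty$, a contradiction. $\square$

## References

[ALW] E. Abdo, F.-N. Lee, W. Wang, *On the global well-posedness and Gevrey regularity of some electrodiffusion models*, arXiv:2211.07686.

[Al] N. Alikakos, *$L^p$ bounds of solutions of reaction-diffusion equations*, Comm. PDE 4 (1979).

[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[Che] J.-Y. Chemin, *A remark on the inviscid limit for two-dimensional incompressible fluids*, Comm. PDE 21 (1996).

[Cho] H. Choi, *Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity*, arXiv:2610.37653.

[CIL] P. Constantin, M. Ignatova, F.-N. Lee, *Nernst–Planck–Navier–Stokes systems far from equilibrium*, arXiv:2008.10462.

[De] J.-M. Delort, *Existence de nappes de tourbillon en dimension deux*, J. Amer. Math. Soc. 4 (1991).

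[DLMP] D. Du, J. Li, Y. Ma, R. Pang, *Global solutions to the Nernst–Planck–Euler system on bounded domain*, arXiv:2212.12761.

[FS] E. Fabes, D. Stroock, *A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash*, Arch. Rational Mech. Anal. 96 (1986).

[HQSZ] T. Y. Hou, X. Qin, P. Song, W. Zhang, *Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity*, arXiv:2610.40553.

[IS] M. Ignatova, J. Shu, *Global solutions of the Nernst–Planck–Euler equations*, arXiv:2101.03199.

[JNS] A. Jüngel, T. T. Nguyen, Z. Sun, *Weak–weak stability for multi-species nonlocal cross-diffusion systems with endpoint Lorentz kernels*, arXiv:2611.28932.

[MB] A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[Os] H. Osada, *Diffusion processes with generators of generalized divergence form*, J. Math. Kyoto Univ. 27 (1987).

[Sc] S. Schochet, *The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation*, Comm. PDE 20 (1995).

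[Yu] V. Yudovich, *Non-stationary flow of an ideal incompressible liquid*, USSR Comput. Math. Math. Phys. 3 (1963).

[ZY] Z. Zhang, Z. Yin, *Global well-posedness for the Euler–Nernst–Planck–Poisson system in dimension two*, arXiv:1407.2344.
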